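\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\minor}{\preccurlyeq}

\title{Recognising Minor-Closed Classes with Two Homomorphism Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A right query algorithm decides whether a graph $X$ belongs to a class using
only the numbers of homomorphisms from $X$ to finitely many fixed targets.
Ga{\l}\k{a}zka and Wdowicka showed that comparing two such numbers suffices for
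every proper minor-closed class that is closed under disjoint unions and under
weak oddomorphisms. Their construction fails for all other classes of this kind
that are not closed under weak oddomorphisms, so it does not tell us which
classes can be recognised by some pair of targets.
In this paper we give a complete characterisation. A minor-closed class is the
set of graphs on which the counts to two fixed reflexive targets agree if and
only if it is homomorphism distinguishing closed. If a class that is closed
under minors and disjoint unions fails this condition, then no finite number of
reflexive targets recognises it by any rule built from polynomial equations and
inequalities. For excluded minors of minimum degree at least~$3$, the same
dichotomy holds for loop-free targets. We also characterise the minor-closed
classes, closed under disjoint unions or not, that are definable by polynomial
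equations in homomorphism counts, and we show that one linear equation always
suffices. In an addendum we show that a single count is enough for connected
inputs.
\end{abstract}

\section{Introduction}

A homomorphism from a graph $X$ to a graph $T$ is a map from $V(X)$ to $V(T)$
that sends edges to edges. We write $\hom(X,T)$ for the number of these maps.
Lov\'asz~\cite{Lovasz1967} proved that $X$ is determined up to isomorphism by
the numbers $\hom(T,X)$, and Chaudhuri and Vardi~\cite{CV} proved the same for
the numbers $\hom(X,T)$. In both theorems $T$ ranges over all graphs.

Chen, Flum, Liu and Xun~\cite{CFLX} studied what can be learned about $X$ from
\emph{finitely many} counts, chosen in advance. Following~\cite{CDKW}, we call
$\hom(T,X)$ a left query and $\hom(X,T)$ a right query. Chen et al.\ showed that
no finite list of left queries decides planarity. Right queries are more useful
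for properties of this kind. Ga{\l}\k{a}zka and Wdowicka~\cite{GW} recently
constructed, for each $t\ge 3$, two graphs $A_t$ and $B_t$ such that $X$ has no
$K_{2,t}$ minor exactly when $\hom(X,A_t)=\hom(X,B_t)>0$. They also defined a
pair of targets for every proper class that is closed under minors and disjoint
unions. They proved that this pair recognises the class if and only if the class
is closed under weak oddomorphisms, a parity condition due to
Roberson~\cite{Roberson}. This covers the planar graphs, for example. However,
their theorem concerns one specific pair. It leaves open which classes can be
recognised by some other pair, or by a longer list of targets.

There is a natural obstacle to recognition. A class $\calC$ is
\emph{homomorphism distinguishing closed} if, for every $X\notin\calC$, there
are two targets that have equal counts from all members of $\calC$ and different
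counts from~$X$. Roberson~\cite{Roberson} conjectured that every class closed
under minors and disjoint unions has this property, and
Kristj\'ansson~\cite{Krist2} disproved the conjecture. The definition allows the
two targets to depend on $X$, whereas a query algorithm has to use the same
targets for every input.

The main contribution of this paper is to show that, for minor-closed classes,
this difference never matters. Theorem~\ref{thm:pair} shows that a single pair
of targets separates the class from every graph that can be separated from it at
all. Theorem~\ref{thm:main} turns this into a dichotomy for classes closed under
disjoint unions. Either one comparison of two counts recognises the class, or no
finite list of counts to reflexive targets does so by polynomial equations and
inequalities. Proposition~\ref{prop:strict} shows that the first case includes
classes for which the pair of~\cite{GW} fails. Theorem~\ref{thm:general} deals
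with minor-closed classes that need not be closed under disjoint unions.
Finally, the addendum gives a fixed loop-free graph $T$ such that a connected
graph $X$ is planar exactly when $\hom(X,T)$ is a positive perfect square. The
same holds for every proper minor-closed class that is homomorphism
distinguishing closed.

Our results have two limits. First, the impossibility results concern decision
rules given by polynomial equations and inequalities. We do not rule out
arbitrary number-theoretic rules. Second, we do not determine which classes are
homomorphism distinguishing closed. For $K_t$-minor-free graphs this is open
when $t\ge 6$, see~\cite{Vortex}. Corollary~\ref{cor:minor} shows that this open
question is equivalent to the question of whether two fixed counts detect $K_t$
minors.

\subsection{Notation and Theorem Statements}\label{sec:statements}

A \emph{graph} is finite, undirected and simple. We allow the empty graph, which
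has exactly one homomorphism to each target, but connected graphs are non-empty.
A \emph{target} is a finite undirected graph that may have loops. It is
\emph{reflexive} if every vertex has a loop and \emph{simple} if no vertex has
one. Classes of graphs are non-empty and closed under isomorphism. A class is
\emph{proper} if it omits some graph.

We write $X+Y$ for the disjoint union, $tX$ for the disjoint union of $t$ copies
of~$X$, and $H\minor X$ if $H$ is a minor of~$X$. An \emph{obstruction} of a
minor-closed class is a minor-minimal graph outside the class.

Two targets $A$ and $B$ \emph{agree} on a graph $X$ if $\hom(X,A)=\hom(X,B)$.
The \emph{closure} $\cl(\calC)$ of a class $\calC$ consists of the graphs $X$
such that any two simple targets that agree on all members of $\calC$ also agree
on~$X$. Thus $\calC$ is homomorphism distinguishing closed, or
\emph{h.d.-closed}, if $\cl(\calC)=\calC$.

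A \emph{right query algorithm} for $\calC$ consists of targets $T_1,\dots,T_k$
and a set $R\subseteq\mathbb{R}^k$ such that, for every graph~$X$,
\[
X\in\calC \iff \bigl(\hom(X,T_1),\dots,\hom(X,T_k)\bigr)\in R.
\]
The algorithm is \emph{semialgebraic} if $R$ is a finite Boolean combination of
sets of the form $\{p=0\}$ and $\{p>0\}$, where $p$ is a real polynomial.

We can now state our results. The first applies to every minor-closed class.

\begin{thm}\label{thm:pair}
Let $\calC$ be a minor-closed class. Then $\cl(\calC)$ is minor-closed, and
there are reflexive targets $P$ and $Q$ such that
$\hom(X,P)\ge\hom(X,Q)>0$ for every graph $X$, with
$\hom(X,P)=\hom(X,Q)$ if and only if $X\in\cl(\calC)$.
\end{thm}

The fact that $\cl(\calC)$ is minor-closed is due to Seppelt~\cite{Seppelt}. The
existence of the pair is new.

\begin{thm}\label{thm:main}
Let $\calC$ be a proper minor-closed class that is closed under disjoint unions.
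The following are equivalent.
\begin{enumerate}
\item[(1)] $\calC$ is h.d.-closed.
\item[(2)] There are reflexive targets $P$ and $Q$ with
$\calC=\{X : \hom(X,P)=\hom(X,Q)\}$.
\item[(3)] $\calC$ has a semialgebraic right query algorithm in which every
target has a loop.
\end{enumerate}
These conditions imply the following two. If every obstruction of $\calC$ has
minimum degree at least~$3$, then all five conditions are equivalent.
\begin{enumerate}
\item[(4)] There are simple targets $A$ and $B$ with
$\calC=\{X : \hom(X,A)=\hom(X,B)>0\}$.
\item[(5)] $\calC$ has a semialgebraic right query algorithm.
\end{enumerate}
\end{thm}

To state the result for general minor-closed classes, we need one more piece of
notation. For a minor-closed class $\calC$ and a graph $Y$, let $\calC_Y$ be the
class of graphs all of whose components $D$ satisfy $D+Y\in\calC$. This class is
closed under minors and disjoint unions. A \emph{count polynomial} is a real
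polynomial in finitely many of the functions $\hom(\cdot,T)$.

\begin{thm}\label{thm:general}
Let $\calC$ be a proper minor-closed class. The following are equivalent.
\begin{enumerate}
\item[(1)] $\calC_Y$ is h.d.-closed for every graph $Y$.
\item[(2)] There are reflexive targets $T_1,\dots,T_k$ and integers
$c_1,\dots,c_k$ such that $\sum_i c_i\hom(X,T_i)\ge 0$ for every graph $X$, with
equality if and only if $X\in\calC$.
\item[(3)] $\calC$ is the set of common zeros of a finite or infinite family of
count polynomials.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:pair} is proved in Section~\ref{sec:positive}. The harder
directions of Theorem~\ref{thm:main} are sketched at the beginning of
Section~\ref{sec:negative} and proved there. Theorem~\ref{thm:general} is proved
in Section~\ref{sec:general}.

\subsection{Prescribed Minors and Oddomorphisms}

If $H$ is connected, then the $H$-minor-free graphs are closed under disjoint
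unions and $H$ is their only obstruction. Theorem~\ref{thm:main} therefore has
the following consequence.

\begin{cor}\label{cor:minor}
Let $H$ be a connected graph of minimum degree at least~$3$. If the class of
$H$-minor-free graphs is h.d.-closed, then there are simple targets $A$ and $B$
such that $X$ is $H$-minor-free exactly when $\hom(X,A)=\hom(X,B)>0$. Otherwise
the class has no semialgebraic right query algorithm.
\end{cor}

Next we compare Theorem~\ref{thm:main} with~\cite[Theorem~6]{GW}. Let $g$ be a
homomorphism from $F$ to $H$. A vertex $v$ of $F$ is \emph{odd} (respectively
\emph{even}) if, for every neighbour $w$ of $g(v)$, it has an odd (respectively
even) number of neighbours in $g^{-1}(w)$. The map $g$ is an
\emph{oddomorphism} if every vertex is odd or even and every fibre contains an
odd number of odd vertices. A class is \emph{closed under weak oddomorphisms} if
it contains $H$ whenever some subgraph of one of its members has an oddomorphism
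to~$H$. Kristj\'ansson~\cite{Krist1} showed that there are graphs $F$ and $H$
such that $F$ has an oddomorphism to $H$ but $H\not\minor F$.

\begin{prop}\label{prop:strict}
There is a proper class, closed under minors and disjoint unions, that satisfies
all five conditions of Theorem~\ref{thm:main} but is not closed under weak
oddomorphisms.
\end{prop}
\begin{proof}
Take $F$ and $H$ as above. The preimages of the components of $H$ are disjoint,
and each has an oddomorphism to its component. Some component is not a minor of
its preimage, so we may assume that $H$ is connected. Let $\calC$ consist of the
graphs whose components are minors of~$F$. Then $F\in\calC$ and $H\notin\calC$.

It remains to show that $\calC$ is h.d.-closed. This is known for such classes
(see~\cite{Topology}), and the argument is short. Let $D_1,\dots,D_r$ represent
the connected members of~$\calC$, and let $D\notin\calC$ be connected.
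By~\cite{CV} there are targets $T_i$ with $\hom(D,T_i)\neq\hom(D_i,T_i)$. The
count polynomial $\prod_i(\hom(\cdot,T_i)-\hom(D_i,T_i))$ vanishes on every
$D_i$ but not on~$D$. Lemma~\ref{lem:linear} below gives $D\notin\cl(\calC)$.
Since $\cl(\calC)$ is minor-closed, it contains no graph with $D$ as a
component. Hence $\cl(\calC)=\calC$.
\end{proof}

\subsection{Related Work}

The closest work is that of Ga{\l}\k{a}zka and Wdowicka~\cite{GW}, and we use
two of their ideas. One is to encode contraction by forcing adjacent vertices
with the same label to take the same value. The other is to remove loops by
taking a product with a clique. Related transformations of targets were used by
Roberson~\cite{Roberson}, and by Seppelt~\cite{Seppelt} in his proof that the
closure of a minor-closed class is minor-closed.

These constructions produce sums over the minors of the input, and the
difficulty is that the terms may cancel. In~\cite{GW} cancellation is impossible
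because the targets encode a homogeneous and an inhomogeneous system of
equations modulo~$2$, and the former has at least as many solutions as the
latter. This is why that result is tied to oddomorphisms. We start from an
arbitrary separating pair and square the difference of its counts before summing
over minors. Ga{\l}\k{a}zka and Wdowicka also use Kristj\'ansson's
counterexample~\cite{Krist2} to exhibit a class for which every pair fails under
rule~(4). Our impossibility results allow any number of targets and any
semialgebraic rule.

Many classes are known to be h.d.-closed. See~\cite{Roberson,NS,Topology} for
examples and references. Our proofs also use the expansion of an edge-surjective
homomorphism count as a signed sum of homomorphism counts to subgraphs
(see~\cite{LovaszBook,FGZ}), and interpolation by thickening edges, as in Dyer
and Greenhill~\cite{DG}.

\section{Preliminaries}

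We write $[n]=\{1,\dots,n\}$, and $L$ denotes the target consisting of one
looped vertex, so $\hom(X,L)=1$ for all~$X$. In the product $S\times T$, two
pairs are adjacent if they are adjacent in both coordinates. For all graphs $X$
and $Y$ and all connected graphs~$D$,
\begin{align}
\hom(X+Y,T)&=\hom(X,T)\hom(Y,T),\label{eq:union}\\
\hom(X,S\times T)&=\hom(X,S)\hom(X,T),\label{eq:product}\\
\hom(D,S+T)&=\hom(D,S)+\hom(D,T).\label{eq:sum}
\end{align}
By~\eqref{eq:union}, $\cl(\calC)$ is closed under disjoint unions.
By~\eqref{eq:product}, every count polynomial is a linear combination
$\sum_i c_i\hom(\cdot,T_i)$. We call it \emph{integral} if it can be written in
this form with integers~$c_i$.

We use two results from graph minor theory.

\begin{thm}[Robertson and Seymour~\cite{RS}; Wagner~\cite{Wagner}]\label{thm:minors}
Every minor-closed class has finitely many obstructions, up to isomorphism. For
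every proper minor-closed class there is an integer $q$ such that all of its
members are $q$-colourable.
\end{thm}

The definition of the closure mentions only pairs of simple targets. The next
lemma shows that other identities also extend to the closure.

\begin{lem}\label{lem:linear}
Let $\calC$ be a minor-closed class.
\begin{enumerate}
\item[(i)] If two targets, possibly with loops, agree on $\calC$, then they
agree on $\cl(\calC)$.
\item[(ii)] If a count polynomial vanishes on the connected members of $\calC$,
then it vanishes on the connected members of $\cl(\calC)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $A$ and $B$ agree on $\calC$, and let $X\in\cl(\calC)$. Choose
$q$ with $\hom(X,K_q)>0$. The targets $A\times K_q$ and $B\times K_q$ are
simple, and by~\eqref{eq:product} they agree on~$\calC$. So they agree on~$X$.
Now divide by $\hom(X,K_q)$.

(ii) Write the polynomial as $\sum_i c_i\hom(\cdot,T_i)$. The coefficient
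vectors for which this sum vanishes on all connected members of $\calC$ are the
solutions of a homogeneous linear system with integer coefficients. The solution
space has a basis of integer vectors, so we may assume that the $c_i$ are
integers. Let
\[
A=L+\sum_{c_i>0}c_iT_i \qquad\text{and}\qquad B=L+\sum_{c_i<0}|c_i|T_i.
\]
By~\eqref{eq:sum}, $A$ and $B$ agree on a connected graph exactly when the
polynomial vanishes on it. The components of a member of $\calC$ belong to
$\calC$, so by~\eqref{eq:union} $A$ and $B$ agree on all of~$\calC$. The claim
follows from~(i).
\end{proof}

The following observation is immediate from~\eqref{eq:union}.

\begin{obs}\label{obs:dominate}
Suppose that $\hom(D,P)\ge\hom(D,Q)>0$ for every connected graph~$D$. Then
$\hom(X,P)\ge\hom(X,Q)>0$ for every graph $X$. Moreover, $P$ and $Q$ agree on
$X$ if and only if they agree on every component of~$X$.
\end{obs}

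\section{Classes Closed under Disjoint Unions}

The first subsection constructs the targets and proves
Theorem~\ref{thm:pair}. The second proves the impossibility results and ends
with the proof of Theorem~\ref{thm:main}.

\subsection{Recognisability Results}\label{sec:positive}

We start with a target whose homomorphism count is a sum over minors of the
input.

\begin{defn}\label{def:transform}
Let $H$ be a graph with vertex set $[h]$ and let $T$ be a target. The target
$H[T]$ has vertex set $\{0\}\cup([h]\times V(T))$. The vertex $0$ is adjacent to
every vertex, including itself. Vertices $(i,a)$ and $(j,b)$ are adjacent in
exactly the following cases:
\begin{itemize}
\item $i=j$ and $a=b$;
\item $ij\in E(H)$ and $ab\in E(T)$;
\item $i\ne j$ and $ij\notin E(H)$.
\end{itemize}
\end{defn}

Note that $H[T]$ is non-empty and reflexive.

\begin{defn}\label{def:Xf}
A \emph{labelling} of a graph $X$ is a map $f\colon V(X)\to\{0,\dots,h\}$. The
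graph $X_f$ has one vertex for each component of each induced subgraph
$X[f^{-1}(i)]$ with $i\in[h]$. A component with label $i$ and a component with
label $j$ are adjacent in $X_f$ if $ij\in E(H)$ and some edge of $X$ joins them.
\end{defn}

Every $X_f$ is a minor of~$X$. If $H\minor X$, then some $X_f$ is isomorphic
to~$H$: give the branch set of vertex $i$ the label $i$, and give all unused
vertices the label~$0$.

\begin{lem}\label{lem:transform}
For every graph $X$ and every target $T$, we have
$\hom(X,H[T])=\sum_f\hom(X_f,T)$, where the sum is over all labellings of~$X$.
\end{lem}
\begin{proof}
A map from $V(X)$ to $V(H[T])$ consists of a labelling $f$ together with a value
in $V(T)$ for each vertex with a non-zero label. Fix $f$ and consider an edge
$uv$ of~$X$. If $f(u)=f(v)\ne0$, the edge is preserved exactly when $u$ and $v$
have the same value. If $f(u)f(v)\in E(H)$, it is preserved exactly when their
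values are adjacent in~$T$. In all other cases it is always preserved. So the
map is a homomorphism exactly when the values are constant on the components in
Definition~\ref{def:Xf} and define a homomorphism from $X_f$ to~$T$.
\end{proof}

The next lemma is the key step. It converts an identity that fails on $H$ into
one that fails on every graph with an $H$ minor.

\begin{lem}\label{lem:squares}
Let $\calC$ be a minor-closed class and let $H$ be a graph. Suppose that the
count polynomial $\varphi=\sum_i c_i\hom(\cdot,T_i)$ vanishes on $\calC$ and
that $\varphi(H)\ne0$. Define
\[
\varphi^H(X)=\sum_{i,j}c_ic_j\hom\bigl(X,H[T_i\times T_j]\bigr).
\]
Then $\varphi^H(X)\ge0$ for every graph $X$. Furthermore, $\varphi^H(X)=0$ if
$X\in\calC$, and $\varphi^H(X)>0$ if $H\minor X$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:transform} and~\eqref{eq:product},
\[
\varphi^H(X)=\sum_f\sum_{i,j}c_ic_j\hom(X_f,T_i)\hom(X_f,T_j)
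=\sum_f\varphi(X_f)^2.
\]
If $X\in\calC$, then every $X_f$ is in $\calC$, so every term is zero. If
$H\minor X$, then one of the terms is $\varphi(H)^2$.
\end{proof}

\begin{lem}\label{lem:onepair}
Let $\calC$ be a minor-closed class and let $H\notin\cl(\calC)$. There are
reflexive targets $P_H$ and $Q_H$ such that $\hom(D,P_H)\ge\hom(D,Q_H)>0$ for
every connected graph~$D$. They agree on $D$ if $D\in\calC$, and they do not
agree on $D$ if $H\minor D$.
\end{lem}
\begin{proof}
Choose targets $A$ and $B$ that agree on $\calC$ but not on $H$, and let
$\varphi=\hom(\cdot,A)-\hom(\cdot,B)$. Define
\[
P_H=H[A\times A]+H[B\times B]\qquad\text{and}\qquad
Q_H=H[A\times B]+H[B\times A].
\]
By~\eqref{eq:sum}, $\hom(D,P_H)-\hom(D,Q_H)=\varphi^H(D)$ for every
connected~$D$. Also $\hom(D,Q_H)>0$ because $Q_H$ has a loop. The lemma now
follows from Lemma~\ref{lem:squares}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
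We first show that $\cl(\calC)$ is minor-closed. Suppose that a graph $X$ has a
minor outside $\cl(\calC)$. Since $\cl(\calC)$ is closed under disjoint unions,
some component $H$ of this minor is outside $\cl(\calC)$. As $H$ is connected,
it is a minor of a component of~$X$. By Lemma~\ref{lem:onepair} and
Observation~\ref{obs:dominate}, $P_H$ and $Q_H$ agree on $\calC$ but not
on~$X$. Lemma~\ref{lem:linear}(i) gives $X\notin\cl(\calC)$.

By Theorem~\ref{thm:minors}, $\cl(\calC)$ has finitely many obstructions
$H_1,\dots,H_r$, where possibly $r=0$. They are connected because $\cl(\calC)$
is closed under disjoint unions. Let
\[
P=L+P_{H_1}+\dots+P_{H_r}\qquad\text{and}\qquad Q=L+Q_{H_1}+\dots+Q_{H_r}.
\]
By~\eqref{eq:sum} and Lemma~\ref{lem:onepair}, Observation~\ref{obs:dominate}
applies to $P$ and~$Q$. This gives the required inequality. It also shows that
$P$ and $Q$ agree on $\calC$, and therefore on $\cl(\calC)$ by
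Lemma~\ref{lem:linear}(i). If $X\notin\cl(\calC)$, then some $H_i$ is a minor of
a component $D$ of~$X$. Hence $\hom(D,P)>\hom(D,Q)$, and so
$\hom(X,P)>\hom(X,Q)$.
\end{proof}

\subsection{Impossibility Results}\label{sec:negative}

We begin with a sketch. Suppose that $G\in\cl(\calC)\setminus\calC$. We choose a
suitable $Y\in\calC$ and compare the inputs $tY$ and $G+tY$ for large~$t$. On
these inputs, every polynomial in the counts is a sum of exponentials in~$t$.
Since $G$ is in the closure, the same terms cancel on both inputs, so the
polynomial eventually has the same sign on both. Thus a semialgebraic rule
cannot accept $tY$ and reject $G+tY$. This is Lemma~\ref{lem:signs}.

The argument fails if $G$ has no homomorphism to one of the targets, which can
happen when the targets have no loops. In Lemma~\ref{lem:subdivide} we use
interpolation to replace $G$ with a bipartite graph in the closure. This is the
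only step that needs the assumption on minimum degrees.

\begin{lem}\label{lem:signs}
Let $\calC$ be closed under minors and disjoint unions, and suppose that it has
a semialgebraic right query algorithm with targets $T_1,\dots,T_k$. Let
$G\in\cl(\calC)$. Suppose that, for every $i$ with $\hom(G,T_i)=0$, some member
of $\calC$ has no homomorphism to~$T_i$. Then $G\in\calC$.
\end{lem}
\begin{proof}
Let $I$ be the set of indices $i$ such that every member of $\calC$ has a
homomorphism to~$T_i$. By assumption, $\hom(G,T_i)>0$ for all $i\in I$. Taking a
disjoint union, we find $Y_0\in\calC$ with $\hom(Y_0,T_i)=0$ for all
$i\notin I$. We will only use inputs that have $Y_0$ as a summand, so we set the
variables outside $I$ to zero in the polynomials that define the algorithm.

Let $\mu_1,\dots,\mu_s$ be the monomials that remain, viewed as functions of the
input graph. By~\eqref{eq:product}, each $\mu_j$ has the form
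$\hom(\cdot,S_j)$, where $S_j$ is $L$ or a product of targets $T_i$ with
$i\in I$. So $\mu_j$ is positive on $\calC$ and on~$G$. Call $j$ and $j'$
\emph{equivalent} if $\mu_j$ and $\mu_{j'}$ coincide on~$\calC$. In this case
Lemma~\ref{lem:linear}(i) gives $\mu_j(G)=\mu_{j'}(G)$.

\medskip
\noindent\textbf{Claim: There is a graph $Y\in\calC$, with $Y_0$ as a summand,
such that $\mu_j(Y)\ne\mu_{j'}(Y)$ whenever $j$ and $j'$ are not equivalent.}

\medskip
\noindent\textbf{Proof of the claim:}\quad Enumerate the inequivalent pairs as
$1,\dots,r$. For the $\ell$-th pair $(j,j')$, choose $Y_\ell\in\calC$ with
$\mu_j(Y_\ell)\ne\mu_{j'}(Y_\ell)$. Consider
$Y=Y_0+n_1Y_1+\dots+n_rY_r$. By~\eqref{eq:union}, the quantity
$\log(\mu_j(Y)/\mu_{j'}(Y))$ is an affine function of $(n_1,\dots,n_r)$ in which
$n_\ell$ has a non-zero coefficient. The product of these $r$ functions is a
non-zero polynomial, so it is non-zero at some point of $\mathbb{N}^r$.
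\textbf{(End of the proof of the claim.)}

\medskip
Let $p=\sum_j a_j\mu_j$ be one of the polynomials. For an equivalence class $J$,
let $a_J=\sum_{j\in J}a_j$. Let $y_J$ and $g_J$ be the common values of
$\mu_j(Y)$ and of $\mu_j(G)$ for $j\in J$. For $t\ge1$,
\[
p(tY)=\sum_J a_J\,y_J^{\,t}\qquad\text{and}\qquad
p(G+tY)=\sum_J a_J\,g_J\,y_J^{\,t}.
\]
The numbers $y_J$ are positive and distinct, and the numbers $g_J$ are positive.
If every $a_J$ is zero, then both sums are zero. Otherwise, let $J$ maximise
$y_J$ subject to $a_J\ne0$. For large $t$, both sums have the sign of~$a_J$.

There are only finitely many polynomials, so for large $t$ the algorithm gives
the same answer on $tY$ and on $G+tY$. Since $tY\in\calC$, we get
$G+tY\in\calC$, and hence $G\in\calC$.
\end{proof}

Given a graph $F$ and a function $m\colon E(F)\to\mathbb{N}$, let $F^{(m)}$ be
obtained by replacing each edge $e$ with $m(e)$ paths of length~$2$, each having
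a new middle vertex. If $m(e)=0$, the edge is simply deleted. We write $F^{(1)}$
when $m$ is identically~$1$.

\begin{lem}\label{lem:subdivide}
Let $\calC$ be a minor-closed class whose obstructions all have minimum degree
at least~$3$. If $G\in\cl(\calC)$ has no isolated vertices, then
$G^{(1)}\in\cl(\calC)$.
\end{lem}
\begin{proof}
We first show that $F\in\calC$ implies $F^{(m)}\in\calC$. Suppose that an
obstruction $O$ has a model in $F^{(m)}$. A new vertex $w$ has degree~$2$, so it
does not form a branch set on its own. If $w$ is unused, delete it. Otherwise,
contract it into a neighbour in its branch set. In both cases $O$ remains a
minor and the other new vertices still have degree~$2$. After treating all new
vertices we have a subgraph of $F$ with an $O$ minor, which is a contradiction.

Now let $A$ and $B$ be simple targets that agree on~$\calC$. We must show that
they agree on $G^{(1)}$. Let $N=\max(|V(A)|,|V(B)|)$ and $K=\{0,\dots,N\}$.
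Write $W_A(a,b)\in K$ for the number of common neighbours of $a$ and $b$ in~$A$.
For a graph $F$ and a function $c\colon E(F)\to K$, let $n_A(F,c)$ be the number
of maps $x\colon V(F)\to V(A)$ such that $W_A(x(u),x(v))=c(uv)$ for every edge
$uv$. Define $W_B$ and $n_B$ in the same way. With the convention $0^0=1$,
\begin{equation}\label{eq:thicken}
\hom(F^{(m)},A)=\sum_{c\colon E(F)\to K} n_A(F,c)\prod_{e\in E(F)}c(e)^{m(e)}.
\end{equation}
Fix $F\in\calC$ and let $m$ range over $K^{E(F)}$. The matrix of the resulting
linear system is a Kronecker power of the Vandermonde matrix on $0,\dots,N$, so
it is invertible. The left-hand sides are the same for $A$ and $B$ because
$F^{(m)}\in\calC$. Therefore
\begin{equation}\label{eq:equal}
n_A(F,c)=n_B(F,c)\qquad\text{for all $F\in\calC$ and all $c$.}
\end{equation}

Next, fix $c\colon E(G)\to K$. For $J\subseteq E(G)$, let $G_J=(V(G),J)$. Let
$A_{J,c}$ be the simple target on $V(G)\times V(A)$ in which $(u,a)$ and $(v,b)$
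are adjacent if $uv\in J$ and $W_A(a,b)=c(uv)$. Define $B_{J,c}$ similarly.
Sorting homomorphisms by their first coordinate gives, for every graph~$F$,
\begin{equation}\label{eq:first}
\hom(F,A_{J,c})=\sum_{g\in\Hom(F,G_J)}n_A(F,c\circ g),
\end{equation}
where $\Hom$ denotes the set of homomorphisms and
$(c\circ g)(uv)=c(g(u)g(v))$. By~\eqref{eq:equal}, the targets $A_{J,c}$ and
$B_{J,c}$ agree on $\calC$, so they agree on~$G$.

Take $F=G$ in~\eqref{eq:first}, multiply by $(-1)^{|E(G)\setminus J|}$ and sum
over~$J$. By inclusion--exclusion, only the homomorphisms $g$ that use every
edge of $G$ remain. Since $G$ has no isolated vertices, such a map is surjective
on vertices and on edges, so it is an automorphism. Hence
\[
\sum_{g\in\Aut(G)}n_A(G,c\circ g)=\sum_{g\in\Aut(G)}n_B(G,c\circ g).
\]
Finally, multiply by $\prod_e c(e)$ and sum over~$c$. For each automorphism $g$,
the map $c\mapsto c\circ g$ is a bijection that preserves this product.
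By~\eqref{eq:thicken}, we obtain
$|\Aut(G)|\hom(G^{(1)},A)=|\Aut(G)|\hom(G^{(1)},B)$.
\end{proof}

We now have everything that we need for the dichotomy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:pair} shows that (1) implies (2), with $P$ and $Q$ non-empty.
Conversely, if (2) holds, then $P$ and $Q$ agree on $\cl(\calC)$ by
Lemma~\ref{lem:linear}(i), so (1) holds. The non-empty pair from
Theorem~\ref{thm:pair} also shows that (1) implies~(3).

Suppose that (3) holds and let $G\in\cl(\calC)$. Every target has a loop, so
every count from $G$ is positive. Lemma~\ref{lem:signs} gives $G\in\calC$. Thus
(3) implies~(1).

Suppose that (1) holds. Take $P$ and $Q$ from Theorem~\ref{thm:pair} and $q$
from Theorem~\ref{thm:minors}, and let $A=P\times K_q$ and $B=Q\times K_q$.
These targets are simple. By~\eqref{eq:product}, $\hom(X,A)=\hom(X,B)>0$ holds
exactly when $X$ is $q$-colourable and $P$ and $Q$ agree on~$X$. This is
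equivalent to $X\in\calC$. Thus (1) implies (4), and clearly (4) implies~(5).

Finally, suppose that (5) holds and that every obstruction has minimum degree at
least~$3$. Assume for a contradiction that $\cl(\calC)\ne\calC$. Since
$\cl(\calC)$ is minor-closed, it contains an obstruction $G$ of~$\calC$. By
Lemma~\ref{lem:subdivide}, it also contains $G^{(1)}$. This graph is bipartite,
so it has a homomorphism to every target that has an edge or a loop. The graph
$K_2$ belongs to $\calC$ and has no homomorphism to any other target. So
Lemma~\ref{lem:signs} applies and gives $G^{(1)}\in\calC$. This is impossible
because $G\minor G^{(1)}$.
\end{proof}

\section{Arbitrary Minor-Closed Classes}\label{sec:general}

If $\calC$ is not closed under disjoint unions, then it has disconnected
obstructions. Their components may occur in different components of the input,
so we can no longer test each component separately. We deal with this by
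counting surjective assignments of the components of the input to the components
of an obstruction.

\begin{lem}\label{lem:disconnected}
Let $\calC$ be a minor-closed class such that $\calC_Y$ is h.d.-closed for every
graph~$Y$. For every graph $H\notin\calC$, there is an integral count polynomial
that vanishes on $\calC$ but not on~$H$.
\end{lem}
\begin{proof}
An obstruction $O$ is a minor of $D+Y$ exactly when $O\cong O_1+O_2$ for some,
possibly empty, graphs $O_1\minor D$ and $O_2\minor Y$. So $\calC_Y$ depends
only on which unions of components of obstructions are minors of~$Y$. By
Theorem~\ref{thm:minors}, there are only finitely many different classes
$\calC_Y$. Call them $\calC^1,\dots,\calC^r$. For each $\ell\in[r]$,
Theorem~\ref{thm:pair} gives an integral count polynomial $\delta_\ell\ge0$
whose set of zeros is~$\calC^\ell$.

Let $H_1,\dots,H_m$ be the components of~$H$. We have $m\ge1$ because the empty
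graph is in~$\calC$. For $i\in[m]$, let $\eta_i$ be the product of the
$\delta_\ell$ with $H_i\notin\calC^\ell$. Then $\eta_i\ge0$ and
$\eta_i(H_i)>0$. If $D$ is connected and $\eta_i(D)>0$, then $D$ lies outside
every class $\calC_Y$ that excludes~$H_i$. In other words,
\begin{equation}\label{eq:replace}
H_i+Y\notin\calC\quad\Longrightarrow\quad D+Y\notin\calC
\qquad\text{for every graph $Y$.}
\end{equation}

Since $\eta_i$ is integral, \eqref{eq:sum} gives targets $U_i$ and $V_i$ with
$\eta_i(D)=\hom(D,U_i)-\hom(D,V_i)$ for every connected~$D$. For
$I\subseteq[m]$, let
\[
T_I=\sum_{i\in I}U_i+\sum_{i\in[m]\setminus I}V_i,
\]
and let $\eta_0(D)=\sum_{i\in[m]}\hom(D,V_i)\ge0$. For connected $D$ we then
have $\hom(D,T_I)=\eta_0(D)+\sum_{i\in I}\eta_i(D)$. Define
\[
\varphi(X)=\sum_{I\subseteq[m]}(-1)^{m-|I|}\hom(X,T_I).
\]
Let $\calD$ be the set of components of~$X$. We expand each $\hom(X,T_I)$ as a
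product over $\calD$ and apply inclusion--exclusion. This gives
\[
\varphi(X)=\sum_{g}\prod_{D\in\calD}\eta_{g(D)}(D),
\]
where the sum is over the maps $g\colon\calD\to\{0,\dots,m\}$ whose image
contains~$[m]$. All terms are non-negative. When $X=H$, the map with $g(H_i)=i$
gives a positive term, so $\varphi(H)>0$.

Suppose that $\varphi(X)>0$. Then $X$ has distinct components $D_1,\dots,D_m$
with $\eta_i(D_i)>0$ for all~$i$. Starting from $H\notin\calC$, we
use~\eqref{eq:replace} to replace $H_1,\dots,H_m$ with $D_1,\dots,D_m$, one at a
time. We conclude that $D_1+\dots+D_m\notin\calC$, so $X\notin\calC$. Hence
$\varphi$ vanishes on~$\calC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that (1) holds. For each of the finitely many obstructions $H$ of
$\calC$, take the count polynomial $\varphi_H$ from
Lemma~\ref{lem:disconnected}. The sum $\sum_H(\varphi_H)^H$ is an integer
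combination of counts to reflexive targets. By Lemma~\ref{lem:squares}, it is
non-negative, it vanishes on $\calC$, and it is positive on every graph that has
an obstruction as a minor. This proves~(2). Clearly (2) implies~(3).

Suppose that (3) holds, and fix a graph~$Y$. Let $D$ be a component of a member
of $\cl(\calC_Y)$. By Theorem~\ref{thm:pair}, $D\in\cl(\calC_Y)$. Let
$\varphi=\sum_i c_i\hom(\cdot,T_i)$ be any polynomial in the family.
By~\eqref{eq:union}, the function
\[
X\mapsto\varphi(X+Y)=\sum_i c_i\hom(Y,T_i)\hom(X,T_i)
\]
is a count polynomial, and it vanishes on the connected members of~$\calC_Y$.
Lemma~\ref{lem:linear}(ii) gives $\varphi(D+Y)=0$. This holds for the whole
family, so $D+Y\in\calC$. Therefore $\cl(\calC_Y)=\calC_Y$.
\end{proof}

\section{Addendum: One Count for Connected Inputs}

If the input is promised to be connected, the two counts can be combined into
one, at the price of a decision rule that is not semialgebraic.

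\begin{thm}\label{thm:square}
Let $\calC$ be a proper minor-closed class that is h.d.-closed. There is a
simple target $T$ such that a connected graph $X$ belongs to $\calC$ if and only
if $\hom(X,T)$ is a positive perfect square.
\end{thm}
\begin{proof}
Take $P$ and $Q$ from Theorem~\ref{thm:pair} and $q$ from
Theorem~\ref{thm:minors}. Let $M$ be the reflexive clique on $|V(P)|^2$
vertices, and define
\[
S=(M\times M)+2(M\times Q)+(P\times P)\qquad\text{and}\qquad
T=S\times K_q\times K_q.
\]
The target $T$ is simple. Let $X$ be connected, and write $x=\hom(X,P)$,
$y=\hom(X,Q)$ and $z=\hom(X,M)=|V(P)|^{2|V(X)|}$. Then $0<y\le x$ and
$x^2\le z$. By~\eqref{eq:product} and~\eqref{eq:sum},
\[
\hom(X,S)=z^2+2zy+x^2=(z+y)^2+(x^2-y^2).
\]
Since $0\le x^2-y^2<z$, this number is at least $(z+y)^2$ and less than
$(z+y+1)^2$. So it is a perfect square exactly when $x=y$, that is, when
$X\in\calC$. Finally, $\hom(X,T)=\hom(X,K_q)^2\hom(X,S)$, and $\hom(X,K_q)>0$
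for every $X\in\calC$.
\end{proof}

Roberson~\cite{Roberson} showed that the planar graphs are h.d.-closed, so
Theorem~\ref{thm:square} applies to planarity.

\begin{thebibliography}{99}

\bibitem{CDKW}
B.~ten Cate, V.~Dalmau, P.~G. Kolaitis and W.-L. Wu.
\newblock When do homomorphism counts help in query algorithms?
\newblock In \emph{Proceedings of ICDT}, 2024.

\bibitem{CV}
S.~Chaudhuri and M.~Y. Vardi.
\newblock Optimization of real conjunctive queries.
\newblock In \emph{Proceedings of PODS}, pages 59--70, 1993.

\bibitem{CFLX}
Y.~Chen, J.~Flum, M.~Liu and Z.~Xun.
\newblock On algorithms based on finitely many homomorphism counts.
\newblock In \emph{Proceedings of MFCS}, 2022. Full version: arXiv:2111.13269.

\bibitem{Topology}
J.~van Dobben de Bruyn, J.~Marqu\`es, D.~E. Roberson, T.~Seppelt, G.~L. Spitzer
and P.~Zeman.
\newblock Topological and geometric perspectives on homomorphism
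indistinguishability.
\newblock arXiv:2610.07927, 2026.

\bibitem{DG}
M.~Dyer and C.~Greenhill.
\newblock The complexity of counting graph homomorphisms.
\newblock \emph{Random Structures \& Algorithms}, 17(3--4):260--289, 2000.

\bibitem{FGZ}
J.~Focke, L.~A. Goldberg and S.~\v{Z}ivn\'y.
\newblock The complexity of counting surjective homomorphisms and compactions.
\newblock In \emph{Proceedings of SODA}, pages 1772--1781, 2018. Full version:
arXiv:1706.08786.

\bibitem{GW}
M.~Ga{\l}\k{a}zka and H.~Wdowicka.
\newblock Detecting $K_{2,t}$ minors with two homomorphism counts.
\newblock arXiv:2612.19347, 2026.

\bibitem{Krist1}
A.~\'A. Kristj\'ansson.
\newblock Oddomorphisms, split-off minors, and the strong Roberson conjecture.
\newblock Preprint, 2026.

\bibitem{Krist2}
A.~\'A. Kristj\'ansson.
\newblock Counterexamples to the strong Roberson conjecture.
\newblock Preprint, 2026.

\bibitem{Lovasz1967}
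L.~Lov\'asz.
\newblock Operations with structures.
\newblock \emph{Acta Mathematica Academiae Scientiarum Hungaricae},
18:321--328, 1967.

\bibitem{LovaszBook}
L.~Lov\'asz.
\newblock \emph{Large Networks and Graph Limits}.
\newblock American Mathematical Society, 2012.

\bibitem{NS}
D.~Neuen and T.~Seppelt.
\newblock Distinguishing graphs by counting homomorphisms from sparse graphs.
\newblock In \emph{Proceedings of LICS}, 2026. Full version: arXiv:2601.18602.

\bibitem{Vortex}
Oddomorphing a vortex: a proof of the weak Roberson conjecture.
\newblock arXiv:2612.30944, 2026.

\bibitem{Roberson}
D.~E. Roberson.
\newblock Oddomorphisms and homomorphism indistinguishability over graphs of
bounded degree.
\newblock arXiv:2206.10321, 2022.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. XX. Wagner's conjecture.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 92(2):325--357,
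2004.

\bibitem{Seppelt}
T.~Seppelt.
\newblock Logical equivalences, homomorphism indistinguishability, and forbidden
minors.
\newblock \emph{Information and Computation}, 301, 2024.

\bibitem{Wagner}
K.~Wagner.
\newblock Beweis einer Abschw\"achung der Hadwiger-Vermutung.
\newblock \emph{Mathematische Annalen}, 153:139--141, 1964.

\end{thebibliography}
\end{document}
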